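\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbf E}\,}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lemma}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rems}{\medskip\noindent{\it Remarks:\/} }{\medskip}

\begin{document}

\title[Universality of Correlations between Real Zeros]
{A Short Proof of Pointwise Universality for Correlations between Real Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bleher and Di proved that, away from the origin, the scaled correlation functions of the real zeros of a {\it non-Gaussian} SO(2) random polynomial converge pointwise to the Gaussian limit. We give a short proof of their theorem. The tail of the Kac-Rice integral is bounded by writing the polynomial as a sum of two independent halves, so that no characteristic function has to be differentiated. The argument also gives more. For the $m$-point function it needs $m+1$ moments of the coefficients instead of all of them, and under the original hypotheses it improves the rate of convergence from $n^{-1/4+\ep}$ to $n^{-1/2+\ep}$.
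\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Correlations between zeros of random polynomials came to prominence in the study of quantum chaos \cite{BBL}. For Gaussian ensembles their scaling limits are known in great generality, see \cite{BD1}, \cite{BSZ}. This paper concerns the SO(2) ensemble,
\begin{equation}\label{poly}
f_n(x)=\sum_{k=0}^n\binom nk^{1/2}c_kx^k,
\qquad \E c_k=0,\quad \E c_k^2=1,
\end{equation}
with independent identically distributed real coefficients $c_k$. If the $c_k$ are Gaussian, then $f_n$ has on average $\sqrt n$ real zeros $x_j$ \cite{EK}, and the correlation functions of the angles $\arctan x_j$ have a limit on the scale $n^{-1/2}$ \cite{BD1}. The main theorem of Bleher and Di \cite[Theorem 7.2]{BD2} says that, away from the origin, the same {\it pointwise} limit is obtained whenever the $c_k$ have all moments and their characteristic function decays like a power.

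Much more general coefficients were later treated by Tao and Vu \cite{TV} and by Nguyen and Vu \cite{NV}; see also \cite{FK} for the mean number of zeros. These works allow discrete coefficients, and they prove convergence after integration against test functions, which does not imply pointwise convergence. For trigonometric and Weyl polynomials, Edgeworth expansions have been applied to smoothed Kac-Rice integrals in \cite{BCP1}, \cite{BCP2}, \cite{ANW}. We know of no proof of the pointwise theorem other than the original one.

From \cite{BD2} we keep the starting point: the Kac-Rice formula and Fourier inversion. The difficulty is that the formula integrates an unbounded weight against a density restricted to a subspace. A local limit theorem alone does not control such an integral, and a uniform tail bound is needed. Bleher and Di derive it from decay estimates for the partial derivatives, of all orders, of a product of $n+1$ characteristic functions \cite[Lemmas 8.2, 8.3 and Section 10]{BD2}. We replace this part of their proof by the following observation. If $(X,Y)$ is the sum of independent vectors $(X_+,Y_+)$ and $(X_-,Y_-)$, then its density $D$ satisfies
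\begin{equation}\label{idea}
\int|\eta|^sD(\xi,\eta)\,d\eta\le 2^sM\left(\E|Y_+|^s+\E|Y_-|^s\right),
\end{equation}
where $M$ is a bound for the densities of $X_\pm$. Thus ordinary moments control the tail. The other steps become shorter as well. The decay of the characteristic function follows from Bernoulli's inequality, the local limit theorem from dominated convergence with no frequency cutoff, and the bounds on the weights from Cauchy's estimate, with no Stirling asymptotics or orthogonalization.

The individual devices are not new. Cutting a conditioned sum in two is a familiar way to compare a random walk bridge with a free walk; for moments of conditioned sums in a discrete setting see \cite{Ja}. Our use of Bernoulli's inequality is akin to the use of H\"older's inequality for densities of weighted sums in \cite{Ba}. The better rate comes from the evenness of the Kac-Rice weight, which also removes the first Edgeworth correction in \cite{BCP2}, \cite{ANW}.

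In section \ref{weights} we set up the Kac-Rice formula and estimate the weights. The theorem is stated in section \ref{univ} and proved in section \ref{proof}, and section \ref{conclusion} comments on the scope of the method. The Kac-Rice formula is quoted as known in \cite{BD2}; for completeness we verify it in the Appendix.

\section{Correlation Functions of Real Zeros}\label{weights}

Fix a reference point $\theta^0\in(-\frac\pi2,\frac\pi2)$ and put
\begin{equation}\label{gn}
\begin{gathered}
g_n(y)=\cos^n\theta\,f_n(\tan\theta)=\sum_{k=0}^n\mu_k(y)\,c_k,\\
\mu_k(y)=\binom nk^{1/2}\sin^k\theta\,\cos^{n-k}\theta,
\qquad \theta=\theta^0+\frac y{\sqrt n}.
\end{gathered}
\end{equation}
The zeros of $g_n$ with $|\theta|<\frac\pi2$ are the scaled zeros $\sqrt n(\arctan x_j-\theta^0)$ of $f_n$. For $y=(y_1,\dots,y_m)$ let
\[
X=(g_n(y_1),\dots,g_n(y_m)),\qquad Y=(g_n'(y_1),\dots,g_n'(y_m)).
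\]
Then
\begin{equation}\label{vk}
(X,Y)=\sum_{k=0}^nc_kv_k,\qquad
v_k=\big(\mu_k(y_1),\dots,\mu_k(y_m),\mu_k'(y_1),\dots,\mu_k'(y_m)\big)\in\R^{2m}.
\end{equation}
By the Kac-Rice formula, the $m$-point correlation function of the scaled zeros is
\begin{equation}\label{KR}
K_{nm}(y)=\int_{\R^m}|\eta_1\cdots\eta_m|\,D_{nm}(0,\eta;y)\,d\eta,
\end{equation}
where $D_{nm}(\xi,\eta;y)$ is the continuous density of $(X,Y)$, whose existence is shown in section \ref{proof}. This is the function $K_{nm}$ of \cite[Proposition 7.1]{BD2}.

Let $g$ be the centered stationary Gaussian process with $\E g(y)g(y')=e^{-(y-y')^2/2}$. Denote by $\De=\De(y)$ the covariance matrix of $(g(y_1),\dots,g(y_m),g'(y_1),\dots,g'(y_m))$, and by $D_m(\xi,\eta;y)$ the density of this vector. The limiting correlation function is
\begin{equation}\label{Km}
K_m(y)=\int_{\R^m}|\eta_1\cdots\eta_m|\,D_m(0,\eta;y)\,d\eta.
\end{equation}

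Fix $m\ge1$ and $\de>0$. We call $(\theta^0,y)$ {\it admissible} (for a given $n$) if the angles $\theta_j=\theta^0+y_j/\sqrt n$ and the points $y_j$ satisfy
\begin{equation}\label{adm}
\de<|\theta_j|<\frac\pi2-\de,\qquad |y_i-y_j|>\de\quad(i\ne j).
\end{equation}
All estimates below hold for $n\ge N_0$, uniformly over admissible $(\theta^0,y)$. The number $N_0$ and the positive constants $C,b,b_0$ may depend on $m$, $\de$, the law of $c_k$, and the parameters $L,s,\ep$ when these are present. We need three facts about the weights.

\begin{prop}\label{prop}
We have
\begin{gather}
\max_k|v_k|\le Cn^{-1/4},\label{small}\\
\sum_{k=0}^nv_kv_k^T=\De+O(n^{-1}),\label{cov}\\
4b|\ga|^2\le(\De\ga,\ga)\le C|\ga|^2,\qquad\ga\in\R^{2m}.\label{pos}
\end{gather}
\end{prop}

\begin{proof}
Let $z$ be complex with $|z-y_j|\le1$, and let $\theta=\theta^0+z/\sqrt n$. Put
\[
\sigma=|\sin\theta|^2+|\cos\theta|^2=\cosh(2\Im\theta)\le e^{2/n},
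\qquad p=|\sin\theta|^2/\sigma.
\]
By (\ref{adm}), $p$ stays away from $0$ and $1$, so that $|1-p+pe^{it}|\le e^{-b_0t^2}$ for $|t|\le\pi$. Hence
\[
|\mu_k(z)|^2=\sigma^n\binom nkp^k(1-p)^{n-k}
=\frac{\sigma^n}{2\pi}\int_{-\pi}^\pi(1-p+pe^{it})^ne^{-ikt}\,dt\le Cn^{-1/2}.
\]
Cauchy's estimate gives the same bound for $|\mu_k'(y_j)|^2$, and (\ref{small}) follows.

By the binomial theorem, $\sum_k\mu_k(y)\mu_k(y')=\cos^n((y-y')/\sqrt n)$. Up to sign, the entries of $\sum_kv_kv_k^T-\De$ are therefore derivatives of order at most $2$ of
\[
h(u)=\cos^n(u/\sqrt n)-e^{-u^2/2}
\]
at the points $u=y_i-y_j$. If $|u|\le n^{1/4}$, Taylor's formula for $\ln\cos$ gives $h(z)=O(n^{-1}|z^4e^{-z^2/2}|)=O(n^{-1})$ in the disk $|z-u|\le1$, and Cauchy's estimate applies again. Otherwise $n^{-1/4}<|u|/\sqrt n<\pi-2\de$, so $|\cos(u/\sqrt n)|\le e^{-b_0/\sqrt n}$. Then both terms of $h$ and their first two derivatives are $O(ne^{-b_0\sqrt n})$. This proves (\ref{cov}).

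The upper bound in (\ref{pos}) holds because the entries of $\De$ are bounded. For $\ga=(\al,\be)\ne0$,
\[
(\De\ga,\ga)=\frac1{\sqrt{2\pi}}\int_\R\Big|\sum_{j=1}^m(\al_j+it\be_j)e^{ity_j}\Big|^2e^{-t^2/2}\,dt>0,
\]
since the functions $e^{ity_j}$, $te^{ity_j}$ are linearly independent. To see that the bound is uniform, take any sequence of $\de$-separated configurations, and pass to a subsequence along which every $y_i-y_j$ converges in $[-\infty,\infty]$. Then $\De$ converges to a direct sum of matrices of the same form, one for each cluster of points at bounded mutual distance. This limit is positive definite, so the least eigenvalue of $\De$ cannot tend to $0$.
\end{proof}

\section{Universality of the Limiting Correlation Functions}\label{univ}

Let $\f(t)=\E e^{itc_k}$. As in \cite{BD2}, we suppose that for some $a,q>0$,
\begin{equation}\label{decay}
|\f(t)|\le(1+at^2)^{-q},\qquad t\in\R.
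\end{equation}

\begin{theo}\label{main}
Let $f_n$ be the polynomial (\ref{poly}), assume (\ref{decay}), and fix $m\ge1$ and $\de>0$.

{\rm(a)} If $\E|c_k|^{m+1}<\infty$, then $K_{nm}(y)-K_m(y)\to0$ as $n\to\infty$, uniformly over admissible $(\theta^0,y)$. In particular, for fixed $\theta^0$ with $0<|\theta^0|<\frac\pi2$ and fixed distinct $y_1,\dots,y_m$,
\begin{equation}\label{limit}
\lim_{n\to\infty}K_{nm}(y_1,\dots,y_m)=K_m(y_1,\dots,y_m).
\end{equation}

{\rm(b)} If all moments of $c_k$ are finite, then for every $\ep>0$ there are $C$ and $N_0$ such that for $n\ge N_0$ and all admissible $(\theta^0,y)$,
\begin{equation}\label{rate}
|K_{nm}(y)-K_m(y)|\le Cn^{-1/2+\ep}.
\end{equation}
\end{theo}

\begin{rems}
1. Theorem 7.2 of \cite{BD2} is (\ref{limit}), under (\ref{decay}) and the assumption that $\f$ is infinitely differentiable with bounded derivatives. That assumption makes all moments finite, because the existence of $\f^{(2j)}(0)$ implies $\E c_k^{2j}<\infty$ \cite[XV.4]{Fe}. So (a) contains the theorem, and (b) improves the rate $n^{-1/4+\ep}$ stated in the remark that follows it.

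2. That remark restricts $\theta^0$, while (\ref{adm}) restricts the angles $\theta_j$. For $y=o(\sqrt n)$ the two conditions agree up to a change of $\de$. For $y$ of order $\sqrt n$ it is the $\theta_j$ that must be restricted, since universality fails at $x=0$ \cite[Section 3]{BD2} and, by the symmetry $x\mapsto1/x$, at $x=\infty$.

3. For $m=1$ the moment condition in (a) is part of (\ref{poly}), and $K_1=1/\pi$. The density of real zeros of $f_n$ is $p_n(x)=\sqrt n\,(1+x^2)^{-1}K_{n1}(0)$, with $\theta^0=\arctan x$. Thus (\ref{decay}) alone implies that $p_n(x)/\sqrt n\to1/(\pi(1+x^2))$, uniformly on compact subsets of $\R\setminus\{0\}$. This is \cite[Theorem 3.1]{BD2} without its hypothesis on the derivatives of $\f$.
\end{rems}

\section{Proof of Theorem \ref{main}}\label{proof}

We suppress $y$ in the notation and write $\om_k=(v_k,\ga)$ for $\ga=(\al,\be)\in\R^{2m}$. The characteristic functions of $D_{nm}$ and $D_m$ are
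\[
\Phi_n(\ga)=\prod_{k=0}^n\f(\om_k),\qquad \Phi(\ga)=e^{-(\De\ga,\ga)/2}.
\]

We begin by cutting the sum (\ref{vk}) in two. The average, over all choices of signs, of the squared Hilbert-Schmidt norm of $\sum_k\pm v_kv_k^T$ equals $\sum_k|v_k|^4$, which is $O(n^{-1/2})$ by (\ref{small}) and (\ref{cov}). Fix a choice of signs that does not exceed the average, and let $J_+$, $J_-$ be the sets of indices with sign $+$, $-$. Then $\sum_{k\in J_\pm}v_kv_k^T=\frac12\De+O(n^{-1/4})$, so by (\ref{pos}),
\begin{equation}\label{half}
\sum_{k\in J_\pm}\om_k^2\ge b|\ga|^2.
\end{equation}
The vectors $(X_\pm,Y_\pm)=\sum_{k\in J_\pm}c_kv_k$ are independent, and their sum is $(X,Y)$. Let $\Phi_\pm$ be their characteristic functions, so that $\Phi_n=\Phi_+\Phi_-$.

\begin{lemma}\label{L1}
For every $L>0$ and $n\ge N_0(L)$,
\begin{equation}\label{dom}
|\Phi_n(\ga)|\le|\Phi_\pm(\ga)|\le C(1+|\ga|^2)^{-L},\qquad\ga\in\R^{2m}.
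\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=qb/L$ and let $\ga\ne0$. For large $n$ we have $|v_k|^2\le\rho$ by (\ref{small}), so $u_k=\om_k^2/(\rho|\ga|^2)$ lies in $[0,1]$. By Bernoulli's inequality,
\[
1+a\om_k^2=1+u_k\,a\rho|\ga|^2\ge(1+a\rho|\ga|^2)^{u_k}.
\]
By (\ref{half}), $\sum_{k\in J_\pm}u_k\ge L/q$. Hence (\ref{decay}) gives $|\Phi_\pm(\ga)|\le(1+a\rho|\ga|^2)^{-L}$.
\end{proof}

Take $L=m+1$ and apply Fourier inversion to $\Phi_n(\ga)$, $\Phi_\pm(\ga)$ and $\Phi_\pm(\al,0)$. We find that $(X,Y)$ and $(X_\pm,Y_\pm)$ have continuous densities $D_{nm}$ and $D_\pm$, and that these densities and those of $X_\pm$ are bounded by a constant $M$ independent of $n$, $\theta^0$ and $y$.

The next lemma is the tail bound. It uses the Marcinkiewicz-Zygmund inequality \cite[Section 10.3]{CT}, which together with Minkowski's inequality gives, for $s\ge2$ and real $t_k$,
\begin{equation}\label{MZ}
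\E\Big|\sum_kt_kc_k\Big|^s\le B_s\Big(\sum_kt_k^2\Big)^{s/2}\E|c_0|^s,
\end{equation}
where $B_s$ depends only on $s$.

\begin{lemma}\label{L2}
If $s\ge2$ and $\E|c_k|^s<\infty$, then for every $\xi\in\R^m$,
\begin{equation}\label{tail}
\int_{\R^m}|\eta|^sD_{nm}(\xi,\eta)\,d\eta\le C.
\end{equation}
\end{lemma}

\begin{proof}
We have $D_{nm}=D_+*D_-$ at every point, since both sides are continuous. The integral in (\ref{tail}) is therefore
\[
\iiint|\eta_++\eta_-|^s\,D_+(x,\eta_+)\,D_-(\xi-x,\eta_-)\,d\eta_+\,d\eta_-\,dx.
\]
Use $|\eta_++\eta_-|^s\le2^s(|\eta_+|^s+|\eta_-|^s)$. In the term with $|\eta_+|^s$, integrate first over $\eta_-$. This produces the density of $X_-$, which is at most $M$ almost everywhere, and the remaining integral is $\E|Y_+|^s$. The other term is symmetric, and we obtain (\ref{idea}). Finally, $\E|Y_\pm|^s\le C$ by (\ref{MZ}), applied to each coordinate, because $\sum_k|v_k|^2\le C$.
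\end{proof}

{\it Proof of Theorem \ref{main}.} By (\ref{pos}), the Gaussian functions $\Phi$ and $D_m$ also obey the bounds (\ref{dom}) and (\ref{tail}). Since $|\eta_1\cdots\eta_m|$ is even, we may replace $D_{nm}(0,\eta)$ in (\ref{KR}) by its even part. The even part of $D_{nm}$ is the inverse Fourier transform of $\Re\Phi_n$, so it differs from $D_m$ at every point by at most
\[
I_n=\int_{\R^{2m}}|\Re\Phi_n(\ga)-\Phi(\ga)|\,d\ga.
\]
Use this for $|\eta|\le R$ and Lemma \ref{L2} for $|\eta|>R$. As $|\eta_1\cdots\eta_m|\le|\eta|^m$, we get
\begin{equation}\label{key}
|K_{nm}-K_m|\le CR^{2m}I_n+CR^{m-s}
\end{equation}
for all $R>0$, whenever $s\ge m+1$ and $\E|c_k|^s<\infty$. It remains to estimate $I_n$. We use the inequality $|\prod z_k-\prod z_k'|\le\sum|z_k-z_k'|$, valid for numbers of modulus at most $1$, and the following consequences of Proposition \ref{prop}:
\begin{equation}\label{om}
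\max_k|\om_k|\le Cn^{-1/4}|\ga|,\qquad
\sum_k\om_k^2=(\De\ga,\ga)+O(n^{-1}|\ga|^2)\le C|\ga|^2.
\end{equation}

(a) Take any sequence of admissible configurations, one for each $n$. Since $\f(t)=e^{-t^2/2}+o(t^2)$ as $t\to0$, (\ref{om}) shows that for each fixed $\ga$,
\[
|\Phi_n(\ga)-\Phi(\ga)|\le\sum_k\big|\f(\om_k)-e^{-\om_k^2/2}\big|+Cn^{-1}|\ga|^2\longrightarrow0.
\]
By Lemma \ref{L1} and dominated convergence, $I_n\to0$. In (\ref{key}) take $s=m+1$, let $n\to\infty$, and then let $R\to\infty$. This proves (a).

(b) We may assume $\ep<1$. Let $\kappa=\E c_k^3$. For all real $t$,
\[
\big|\f(t)-e^{-t^2/2-i\kappa t^3/6}\big|\le Ct^4.
\]
For $|t|\le1$ this is Taylor's formula, and for $|t|>1$ the left side is at most $2$. Multiplying over $k$ and taking real parts, we obtain
\[
\Re\Phi_n(\ga)=e^{-\frac12\sum_k\om_k^2}\cos\Big(\frac\kappa6\sum_k\om_k^3\Big)+O\Big(\sum_k\om_k^4\Big).
\]
By (\ref{om}), $|\sum_k\om_k^3|\le Cn^{-1/4}|\ga|^3$ and $\sum_k\om_k^4\le Cn^{-1/2}|\ga|^4$. Since $1-\cos t\le t^2$, it follows that
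\[
|\Re\Phi_n(\ga)-\Phi(\ga)|\le Cn^{-1/2}(1+|\ga|^2)^3.
\]
By Lemma \ref{L1}, the left side is also at most $C(1+|\ga|^2)^{-L}$. Take the geometric mean of these two bounds, with weights $1-\ep$ and $\ep$, and choose $L=(m+4)/\ep$. The result is integrable over $\R^{2m}$, and it gives $I_n\le Cn^{-1/2+\ep/2}$. Now (\ref{key}) with $R=n^{\ep/(4m)}$ and $s=m+2m/\ep$ yields (\ref{rate}). Theorem \ref{main} is proved. \qed

\section{Conclusion}\label{conclusion}

The SO(2) ensemble entered section \ref{proof} only through Proposition \ref{prop}. The proof of (a) therefore applies to the Kac-Rice integral of any sum $\sum_kc_kv_k$ in which $\max_k|v_k|\to0$ and the covariance matrix has a nondegenerate limit. At $x=0$ the first of these conditions fails, since $f_n(0)=c_0$. The nonuniversal crossover near that point and the multivariate extensions, both discussed in \cite{BD2}, are separate results that we have not treated.

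\section{Appendix. Proof of the Kac-Rice Formula}\label{app}

We check, by Kac's counting argument \cite{Kac}, that (\ref{KR}) is the correlation function under the assumptions of Theorem \ref{main}(a). Fix $n\ge N_0$ and $\theta^0$, and let $U$ be the open set of $y$ satisfying (\ref{adm}). By Lemma \ref{L1} and Fourier inversion, $D_{nm}(\xi,\eta;y)$ is bounded and jointly continuous for $y\in U$. By Lemma \ref{L2} with $s=m+1$, the integral
\[
F(\xi,y)=\int_{\R^m}|\eta_1\cdots\eta_m|\,D_{nm}(\xi,\eta;y)\,d\eta
\]
converges uniformly, so $F$ is bounded and continuous. Note that $F(0,y)=K_{nm}(y)$.

Let $\psi$ be continuous with compact support in $U$, and let $Z(\xi)$ be the sum of $\psi(y)$ over all $y\in U$ with $g_n(y_j)=\xi_j$, $j=1,\dots,m$. By (\ref{decay}) the $c_k$ have no atoms, so a nonzero polynomial in $c_0,\dots,c_n$ is almost surely nonzero. Hence, almost surely, $g_n$ is a nonconstant trigonometric polynomial in $\theta$ of degree at most $n$, and the discriminant of $f_n$ does not vanish. The first property gives $|Z|\le(2n)^m\sup|\psi|$. The second makes the zeros simple, so $Z$ is continuous at $\xi=0$.

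Let $Q=(-h,h)^m$. Changing variables on each interval of monotonicity of $g_n$, we get
\[
\int_QZ(\xi)\,d\xi=\int_U\psi(y)\prod_{j=1}^m|g_n'(y_j)|\,\mathbf 1_{\{|g_n(y_j)|<h\}}\,dy.
\]
The expectation of the right side is $\int_U\psi(y)\int_QF(\xi,y)\,d\xi\,dy$. Divide by $(2h)^m$ and let $h\to0$. Bounded convergence on both sides gives
\[
\E Z(0)=\int_U\psi(y)K_{nm}(y)\,dy.
\]
Since $Z(0)$ is the sum of $\psi$ over $m$-tuples of distinct scaled zeros, this identifies the continuous function $K_{nm}$ as their $m$-point correlation function on $U$. \qed

\end{document}
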